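\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathsf H}
\newcommand{\Hs}{\mathsf H_{\rm step}}
\newcommand{\Hf}{\mathsf H_{\rm flat}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\rx}{\mathsf x}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\law}{{\rm Law}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\fddto}{\xrightarrow{\textit{f.d.d.}}}

\title[A short proof of a conditional limit of the KPZ fixed point]{A short proof of the conditional scaling limit of the KPZ fixed point with one large height}
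\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Wang proved that the KPZ fixed point $\HH$, conditioned on $\HH(0,T)=L$ and rescaled around the segment from $(0,0)$ to $(0,T)$, converges as $L\to\infty$ to a field built from the minimum of two independent Brownian bridges. We give a short proof of their theorem that uses no multi-time formula and treats the step and flat initial conditions together. At each time the conditioned profile is a tent. Moving the conditioned point tilts the heights of the two sides of the tent exponentially, and this gives a one-step recursion for their joint Laplace transform.
\end{abstract}

\maketitle

\section{Introduction and main result}
\subsection{The model and main result}
The KPZ fixed point $\{\HH(x,t)\}_{x\in\R,t\ge0}$ is the Markov process constructed in \cite{MQR} as the scaling limit of the height function of TASEP. We write $\Hs$ when the initial profile is $0$ at the origin and $-\infty$ elsewhere, and $\Hf$ when it is identically $0$. A statement about $\HH$ refers to both cases.

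At a single time these fields are the classical Airy processes. Their joint laws at several times are much more complicated. By an asymptotic analysis of the multi-time formula of \cite{Liu}, Liu and Wang \cite[Theorem 1.1]{LW} obtained the theorem below. Our purpose is to derive it from the Markov property and facts about a single time.

\begin{Thm}[\cite{LW}]\label{thm:main}
Let $\B_1,\B_2$ be standard Brownian bridges on $[0,1]$ and $Z$ a standard normal variable, all independent. Put $\beta=0$ if $\HH=\Hs$ and $\beta=1/\sqrt2$ if $\HH=\Hf$. For every $T>0$, as $L\to\infty$,
\begin{multline*}
\law\left(\left\{\frac{\HH\big(\frac{\rx T^{3/4}}{\sqrt2L^{1/4}},\tau T\big)-\tau\HH(0,T)}{\sqrt2\,T^{1/4}L^{1/4}}\right\}_{\rx\in\R,\tau\in(0,1)}\;\middle|\;\HH(0,T)=L\right)\\
\fddto\law\Big(\big\{\min\{\B_1(\tau)+\rx+\beta(1-\tau)Z,\ \B_2(\tau)-\rx-\beta(1-\tau)Z\}\big\}_{\rx\in\R,\tau\in(0,1)}\Big),
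\end{multline*}
where the arrow denotes convergence of finite-dimensional distributions.
\end{Thm}

\begin{Rem}\label{rem:cond}
As in \cite[Remark 1.3]{LW}, one conditions on $|\HH(0,T)-L|<\epsilon$ and lets $\epsilon\downarrow0$ before $L\to\infty$. The centering $\tau\HH(0,T)$ may therefore be replaced by $\tau L$. We control both the upper and the lower limit in $\epsilon$, so the proof does not rely on their being equal.
\end{Rem}

\begin{Rem}
Liu and Wang note that they lack a simple explanation for the minimum of two independent bridges. Informally, the proof gives the following one. Take $T=1$. Under the conditioning, $\HH(\cdot,\tau)$ is close on $[-1,1]$ to a tent, that is, to the minimum of two lines of slopes $\pm2\sqrt L$. The two bridges are the heights of these lines. The future enters only through an independent Airy$_2$ process, which must form a matching tent. At large heights that process is a Brownian path weighted by a function of its two end values, and the weight is asymptotically a product of one Gaussian factor for each end. Moving the conditioned point shifts the centers of the two factors. This is exactly the effect of moving the endpoint of a planar Brownian bridge.
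\end{Rem}

\subsection{Comments on earlier work}
The proof in \cite{LW} differentiates the $m$-point formula of \cite{Liu}, a series indexed by $m$ integers whose terms are integrals over nested contours. One term is evaluated asymptotically and identified with Brownian bridge probabilities, and the others are bounded. Coinciding times need a further argument, and the flat case needs a second formula and a second identification. We know of no other proof of Theorem \ref{thm:main}. Its analogues for other models \cite{BL,BCT} and for other regions of space-time \cite{LZ,LLY} also rest on multi-time formulas.

The closest probabilistic work is that of Ganguly, Hegde and Zhang \cite{GHZ}. They prove that the point-to-point geodesic of the directed landscape, given that its length exceeds $L$, converges to a Brownian bridge. They use the tent picture of Ganguly and Hegde \cite{GH}, and they estimate ratios of probabilities instead of the probabilities themselves. We borrow both ideas. To handle several times, \cite{GHZ} develops coalescence estimates from shift invariance. We cut time at only one place in each step, so no such estimates are needed.

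The results we quote are all stated in Section \ref{sec:prelim}. They are the variational form of the Markov property, the Brownian Gibbs property, the Tracy--Widom tails, and the determinantal formulas for the two Airy processes. None of them concerns the field conditioned on a large height. The only contour integral that we estimate is the one defining the Airy function.

Several other ingredients have precedents. Changing the endpoint of a conditioned Markov process is the classical idea of Doob's transform. The measure $\nu_\kappa$ in Section \ref{sec:aux} is that of Brown and Resnick \cite{BR}. The description of a high peak by an exponential height and a drifted Brownian motion appears in \cite{LZ}, where the Brownian part is credited to Dauvergne. Densities of Airy lines with respect to Wiener measure are studied in \cite{D}. Keeping the first term of a Fredholm series is the usual route to upper tails, as in \cite{CP} for the maximum of the Airy$_1$ process; we do this in total variation on path space. Finally, Section \ref{sec:exact} uses a one-sided form of Malliavin's integration-by-parts formula for a density. The Gibbs property was used earlier in \cite{GH} to pass from tails to densities.

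Section \ref{sec:tail} proves the limit theorem given $\HH(0,1)>L$, and Section \ref{sec:exact} transfers it to $\HH(0,1)=L$.

\section{Preliminaries}\label{sec:prelim}
The fields $\HH(x,t)$ and $T^{1/3}\HH(T^{-2/3}x,t/T)$ have the same law \cite{MQR}, so we take $T=1$. Throughout, $L$ is large and
\[
\lambda:=2\sqrt L,\qquad R:=\log\lambda .
\]
Thus $\sqrt2L^{1/4}=\sqrt\lambda$ and $\frac43L^{3/2}=\lambda^3/6$. A quantity is \emph{negligible} if it is $O(\lambda^{-N})$ for every $N$. Constants $c,C>0$ may depend on the fixed times and on the fixed vectors $w,\theta$ below. Brownian motions and bridges other than $\B_1,\B_2$ have variance $2$ per unit time. For a continuous function $\gamma$ we write $\gamma^*:=\max_{[-1,1]}\gamma$.

\subsection{The Markov and Gibbs properties}
We realize $\Hs(x,t)=\cL(0,0;x,t)$ and $\Hf(x,t)=\max_z\cL(z,0;x,t)$, where $\cL$ is the directed landscape \cite{DOV}; see \cite[Corollary 4.2]{NQR}. Let $\cF_\tau$ be generated by $\HH$ up to time $\tau\in(0,1)$. By metric composition,
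\begin{equation}\label{eq:markov}
\HH(x,1)=\max_{y\in\R}\{\HH(y,\tau)+\cL(y,\tau;x,1)\}.
\end{equation}
The process $\cL(\cdot,\tau;x,1)$ is independent of $\cF_\tau$ and has the law of $\Hs(\cdot-x,1-\tau)$. As processes in $y$,
\begin{equation}\label{eq:airy}
\Hs(y,t)\eqd t^{1/3}\mathcal A_2(t^{-2/3}y)-y^2/t,\qquad \Hf(y,t)\eqd(2t)^{1/3}\mathcal A_1((2t)^{-2/3}y),
\end{equation}
where the Airy processes $\mathcal A_1,\mathcal A_2$ are stationary and continuous \cite{MQR}.

The process $g=\Hs(\cdot,t)$ has the Brownian Gibbs property \cite{CH}. That is, it can be coupled with a continuous curve $g_2<g$ so that, for $a<b$, given $g_2$ and the values of $g$ off $(a,b)$, the restriction $g|_{[a,b]}$ is a Brownian bridge conditioned to stay above $g_2$.

\subsection{Explicit formulas for marginal distributions}
Up to scaling, $\HH(0,1)$ has the GUE (step) or GOE (flat) Tracy--Widom law. It has exponential moments of all orders, positive and negative, and a continuous density $p$. As $L\to\infty$,
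\begin{equation}\label{eq:TW}
p(L)\sim cL^{-\alpha}e^{-\frac43L^{3/2}},\qquad \PP(\HH(0,1)>L)\sim p(L)/\lambda,
\end{equation}
with $\alpha=1$ in the step case and $\alpha=1/4$ in the flat case; see \cite{BBD}.

\subsection{Explicit formulas for joint distributions at one time}
Fix $t\in(0,1)$. A \emph{profile of age $t$} is a random $f\in C[-1,1]$ distributed as the restriction of $\Hf(\cdot,t)$, or of $\Hs(\cdot-x,t)$ with $|x|\le1$. Our estimates are uniform in $x$. For any $\kappa>2a/t$ let
\[
\psi_{t,a}(u):=\int_{{\rm Re}\,\zeta=\kappa/2}e^{t\zeta^3/3-a\zeta^2-u\zeta}\frac{\dd\zeta}{2\pi\ii}
=t^{-1/3}e^{-\frac{2a^3}{3t^2}-\frac{au}t}{\rm Ai}\big(t^{-1/3}(u+a^2/t)\big),
\]
and set
\[
K(v,u):=\int_0^\infty\psi_{t,1-x}(v+z)\psi_{t,1+x}(u+z)\,\dd z\quad\text{(step)},\qquad K(v,u):=\psi_{2t,2}(u+v)\quad\text{(flat)}.
\]
For $-1=y_0<\dots<y_k=1$ and real $a_0,\dots,a_k$, let $\Gamma=\{\gamma:\gamma(y_i)\le a_i\text{ for all }i\}$. Let $\bar P_a$ be multiplication by $\ind_{(-\infty,a]}$. The path-integral formula for the Airy processes states that
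\begin{equation}\label{eq:PI}
\PP(f\in\Gamma)=\det\Big(I-\big[e^{2\partial^2}-\bar P_{a_0}e^{(y_1-y_0)\partial^2}\bar P_{a_1}\cdots e^{(y_k-y_{k-1})\partial^2}\bar P_{a_k}\big]K\Big)_{L^2(\R)},
\end{equation}
where the determinant is given by its Fredholm series. This is due to \cite{PS} for $\mathcal A_2$ and to \cite[Theorem 1]{QR} for $\mathcal A_1$, and we use the normalization of \cite[Section 4]{MQR}. (The formula of \cite{PS} is written with $\mathcal H=-\partial_u^2+u$. The identity $e^{-(y'-y)\mathcal H}(u+y^2,v+y'^2)=e^{yu+2y^3/3}\,e^{(y'-y)\partial^2}(u,v)\,e^{-y'v-2y'^3/3}$ converts it to the above.)

Let $W$ be the $\sigma$-finite law on $C[-1,1]$ of Brownian motion started from Lebesgue measure. The bracket in \eqref{eq:PI} has kernel $W(\gamma\notin\Gamma,\gamma(-1)\in\dd u,\gamma(1)\in\dd v)/\dd u\,\dd v$. Since a determinant is linear in each row, the Fredholm series reads
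\begin{equation}\label{eq:series}
\PP(f\in\Gamma)=\sum_{n\ge0}\frac1{n!}\int\det\big[K(\gamma_i(1),\gamma_j(-1))\big]_{i,j=1}^n\prod_{i=1}^n(\ind_\Gamma(\gamma_i)-1)\,W(\dd\gamma_i).
\end{equation}
Absolute convergence is checked in the proof of Lemma \ref{lem:TV}. We need two facts about $K$. Put
\[
\rho_\kappa(u,v):=e^{-\kappa^2/2-\kappa(u+v)/2}.
\]

\begin{Lem}\label{lem:K}
{\rm(i)} For $\kappa\ge6/t$ and all $u,v\in\R$, we have $|K(v,u)|\le e^{t\kappa^3/12}\rho_\kappa(u,v)$.

{\rm(ii)} In the step case, let $u=tL-(1+x)\lambda+\xi\sqrt\lambda$ and $v=tL-(1-x)\lambda+\eta\sqrt\lambda$. Uniformly for $|\xi|,|\eta|\le5R$,
\[
K(v,u)\sim\frac{e^{t\lambda^3/12}}{2\pi t\lambda^2}\,\rho_\lambda(u,v)\,e^{-(\xi^2+\eta^2)/(2t)}.
\]
\end{Lem}
\begin{proof}
Let $0\le a\le2$ and $\Phi(\kappa)=t\kappa^3/24-a\kappa^2/4-u\kappa/2$. Writing $\zeta=\kappa/2+\ii\sigma$ gives
\[
\psi_{t,a}(u)=e^{\Phi(\kappa)}\int_\R\exp\Big(2\ii\Phi'(\kappa)\sigma-\big(\tfrac{t\kappa}2-a\big)\sigma^2-\tfrac{\ii t}3\sigma^3\Big)\frac{\dd\sigma}{2\pi}.
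\]
Hence $|\psi_{t,a}(u)|\le e^{\Phi(\kappa)}$ for $\kappa\ge6/t$, and likewise with $2t$ in place of $t$. This gives (i).

For $u=tL-a\lambda+\xi\sqrt\lambda$ with $\xi=O(R)$, choose $\kappa=\lambda+2\xi/(t\sqrt\lambda)$. Then $\Phi'(\kappa)=o(1)$ and $\Phi(\kappa)=\Phi(\lambda)-\xi^2/(2t)+o(1)$. After rescaling $\sigma$ by $\sqrt\lambda$, dominated convergence gives
\[
\psi_{t,a}(u)\sim(2\pi t\lambda)^{-1/2}e^{\Phi(\lambda)-\xi^2/(2t)}.
\]
Insert this in the integral defining $K$. The range $z\le1$ yields the expression in (ii), because $\int_0^1e^{-\lambda z}\dd z\sim1/\lambda$. By the first bound, the range $z>1$ contributes at most $e^{-\lambda}e^{t\lambda^3/12}\rho_\lambda(u,v)$, which is of smaller order.
\end{proof}

\section{Proof for the case with upper tail conditioning}\label{sec:tail}
In this section we show that, under $\PP(\,\cdot\mid\HH(0,1)>L)$, the field
\begin{equation}\label{eq:field}
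\big\{\lambda^{-1/2}\big(\HH(\rx/\sqrt\lambda,\tau)-\tau L\big)\big\}_{\rx\in\R,\tau\in(0,1)}
\end{equation}
has the limit stated in Theorem \ref{thm:main}. We let the conditioned point move. For fixed $w=(w_1,w_2)\in\R^2$ define $x$ and $r$ by
\begin{equation}\label{eq:xr}
r-\lambda x=\sqrt\lambda\,w_1,\qquad r+\lambda x=\sqrt\lambda\,w_2,
\end{equation}
and introduce an event and a finite measure,
\[
A_w:=\{\HH(x,1)>L+r\},\qquad \Q_w[F]:=\frac{e^{\lambda r}}{\PP(A_0)}\,\E[F;A_w].
\]
In particular $\Q_0=\PP(\,\cdot\mid\HH(0,1)>L)$. The heights of the two sides of the tent are recorded by
\[
U_\tau=(U_{\tau,1},U_{\tau,2}):=\lambda^{-1/2}\big(\HH(-1,\tau)+\lambda-\tau L,\ \HH(1,\tau)+\lambda-\tau L\big),
\]
except that we reset $U_\tau$ to $0$ if a coordinate exceeds $4R$ in absolute value. Thus $U_\tau$ is $\cF_\tau$-measurable, and $e^{\theta\cdot U_\tau}\le\lambda^C$ for fixed $\theta\in\R^2$.

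The convergence follows from three lemmas, in which $\tau\in(0,1)$ and $w,\theta\in\R^2$ are fixed and $L\to\infty$.

\begin{Lem}\label{lem:mass}
We have $\Q_w[1]\to\exp\big(-\frac12|w|^2+\frac12\beta^2(w_1-w_2)^2\big)$.
\end{Lem}

\begin{Lem}\label{lem:shape}
With $\Q_0$-probability tending to one, for all $|\rx|\le\sqrt\lambda$,
\[
\Big|\lambda^{-1/2}\big(\HH(\rx/\sqrt\lambda,\tau)-\tau L\big)-\min\{U_{\tau,1}+\rx,\ U_{\tau,2}-\rx\}\Big|\le10R/\sqrt\lambda.
\]
\end{Lem}

\begin{Lem}\label{lem:shift}
Let $s=1-\tau$, and let $F=F_L$ be $\cF_\tau$-measurable with $0\le F\le\lambda^C$. Then
\[
\Q_w\big[Fe^{\theta\cdot U_\tau}\big]=\big(e^{\theta\cdot w+s|\theta|^2/2}+o(1)\big)\,\Q_{w+s\theta}[F]+o(1).
\]
\end{Lem}

To deduce the convergence, take $0<\tau_1<\dots<\tau_d<1$ and $\theta_1,\dots,\theta_d\in\R^2$. Put $s_j=1-\tau_j$ and $\bar w=\sum_js_j\theta_j$. Apply Lemma \ref{lem:shift} at $\tau_j$ for $j=d,\dots,1$ in turn, with $w=\sum_{i>j}s_i\theta_i$ and $F=\exp(\sum_{i<j}\theta_i\cdot U_{\tau_i})$. Together with Lemma \ref{lem:mass} this gives
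\begin{align*}
\lim_{L\to\infty}\Q_0\Big[e^{\sum_j\theta_j\cdot U_{\tau_j}}\Big]
&=\exp\Big(\frac12\sum_{i,j}(s_i\wedge s_j)\,\theta_i\cdot\theta_j\Big)\lim_{L\to\infty}\Q_{\bar w}[1]\\
&=\exp\Big(\frac12\sum_{i,j}(s_i\wedge s_j-s_is_j)\,\theta_i\cdot\theta_j+\frac{\beta^2}2(\bar w_1-\bar w_2)^2\Big).
\end{align*}
Since $s_i\wedge s_j-s_is_j=\tau_i\wedge\tau_j-\tau_i\tau_j$, this is the moment generating function of
\[
\big(\B_1(\tau_j)+\beta s_jZ,\ \B_2(\tau_j)-\beta s_jZ\big)_{j\le d}.
\]
So $(U_{\tau_j})_{j\le d}$ converges in law to this vector. Lemma \ref{lem:shape} then gives the convergence of \eqref{eq:field}, with any finite number of spatial points at each time.

It remains to prove the three lemmas. We begin with some facts about one profile.

\subsection{Auxiliary results on high profiles}\label{sec:aux}
Call $\gamma\in C[-1,1]$ a \emph{$b$-tent at $y\in[-1,1]$} if
\[
\big|\gamma(z)-\gamma(y)+\lambda|z-y|\big|\le b\quad\text{for all }z\in[-1,1],
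\]
and a \emph{$b$-tent} if this holds for some $y$. For $\kappa\ge1$ let $\nu_\kappa(\dd\gamma):=\rho_\kappa(\gamma(-1),\gamma(1))\,W(\dd\gamma)$.

\begin{Lem}\label{lem:nu}
Under $\nu_\kappa$, the maximum $\gamma^*$ has density at most $C\kappa^2e^{-\kappa m}$ at each $m\in\R$. Under the restriction of $\nu_\lambda$ to paths that are not $R$-tents, it has density at most $C\lambda^2e^{-cR^2}e^{-\lambda m}$.
\end{Lem}
\begin{proof}
For any $y\in[-1,1]$ we can write
\[
\rho_\kappa(\gamma(-1),\gamma(1))=e^{-\kappa\gamma(y)}\prod_{z=\pm1}\exp\Big(-\frac\kappa2(\gamma(z)-\gamma(y))-\frac{\kappa^2}4|z-y|\Big).
\]
By the Cameron--Martin formula, $\nu_\kappa$ is therefore the law of $\gamma(z)=u-\kappa|z-y|+B(z-y)$, where $u$ has law $e^{-\kappa u}\dd u$ and $B$ is an independent two-sided Brownian motion.

Consider the paths that attain their maximum within distance $\kappa^{-2}$ of $y$. This event and the difference $\gamma^*-u$ depend only on $B$, and on this event $\gamma^*-u\le\bar B:=\max_{|z|\le\kappa^{-2}}B(z)$. These paths thus contribute at most $e^{-\kappa m}\E e^{\kappa\bar B}\le Ce^{-\kappa m}$ to the density. If $\kappa=\lambda$ and $\gamma$ is not an $R$-tent, then $\max_{|z|\le2}|B(z)|>R$, and Cauchy--Schwarz gains a factor $Ce^{-cR^2}$. Now sum over a grid of at most $C\kappa^2$ points $y$.
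\end{proof}

\begin{Lem}\label{lem:TV}
Let $f$ be a profile of age $t$.

{\rm(i)} For $m\in\R$ and $\kappa\ge6/t$, we have $\PP(f^*>m)\le C\kappa e^{t\kappa^3/12-\kappa m}$.

{\rm(ii)} Let $m=4tL/5$. If $\varphi$ is a bounded Borel function on $C[-1,1]$ that vanishes at the constant path $m$, then
\[
\Big|\E\varphi(f\vee m)-\int\varphi(\gamma\vee m)K(\gamma(1),\gamma(-1))\,W(\dd\gamma)\Big|\le e^{-t\lambda^3/5}\sup|\varphi|.
\]
\end{Lem}
\begin{proof}
Fix $m\in\R$ and $\kappa\ge6/t$, and put $\delta=\kappa e^{t\kappa^3/12-\kappa m}$. Define signed measures on the paths $\gamma\ge m$ by
\[
\mu_n(E)=\frac1{n!}\int_{\{\gamma^*>m\}^n}\det\big[K(\gamma_i(1),\gamma_j(-1))\big]\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\,\ind_E\Big(m\vee\max_{i\in I}\gamma_i\Big)\prod_{i=1}^nW(\dd\gamma_i).
\]
In particular $\mu_0$ is the unit mass at the constant path $m$. By Lemma \ref{lem:K}(i) and Hadamard's inequality, the determinant is at most $n^{n/2}\prod_ie^{t\kappa^3/12}\rho_\kappa(\gamma_i(-1),\gamma_i(1))$ in absolute value. By Lemma \ref{lem:nu}, the total variation norms satisfy
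\[
\|\mu_n\|\le(C\delta)^nn^{n/2}/n!,
\]
which is summable.

If $E=\Gamma$ with all $a_i\ge m$, the sum over $I$ equals $\prod_i(\ind_\Gamma(\gamma_i)-1)$, and this product vanishes unless every $\gamma_i^*>m$. So \eqref{eq:series} converges absolutely, and it says that $\sum_n\mu_n$ agrees with the law of $f\vee m$ on such sets $\Gamma$. On the space of paths $\gamma\ge m$, these sets form a $\pi$-system that generates the Borel sets and contains a sequence increasing to the whole space. Hence
\[
\law(f\vee m)=\sum_{n\ge0}\mu_n.
\]
If $\delta\le1$ then $\PP(f^*>m)\le\sum_{n\ge1}\|\mu_n\|\le C\delta$, and otherwise (i) is trivial. In (ii) the integral is $\int\varphi\,\dd(\mu_0+\mu_1)$. Taking $\kappa=\lambda$, we get $\sum_{n\ge2}\|\mu_n\|\le C\delta^2=C\lambda^2e^{-7t\lambda^3/30}\le e^{-t\lambda^3/5}$.
\end{proof}

Call a profile $f$ of age $t$ \emph{regular} if it is an $R$-tent and $|f^*-tL|\le R\sqrt\lambda$.

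\begin{Lem}\label{lem:regular}
We have $\E e^{\lambda f^*-t\lambda^3/12}\le\lambda^C$, and $\E[e^{\lambda f^*-t\lambda^3/12};f\text{ is not regular}]$ is negligible.
\end{Lem}
\begin{proof}
Fix $N\ge1$ and take $\kappa=\lambda\pm N/\sqrt\lambda$ in Lemma \ref{lem:TV}(i). Since $t\kappa^3/12=t\lambda^3/12+(\kappa-\lambda)tL+O_N(1)$, we obtain
\[
e^{\lambda m-t\lambda^3/12}\,\PP(f^*>m)\le C_N\lambda\,e^{-N|m-tL|/\sqrt\lambda},\qquad m\in\R.
\]
Split according to $f^*\in(m,m+1/\lambda]$ with $m\in\lambda^{-1}\Z$, and sum. This proves the first claim. It also shows that the event $|f^*-tL|>R\sqrt\lambda$ contributes $O(\lambda^{5/2-N})$ for every $N$.

Let $E$ be the set of paths with $|\gamma^*-tL|\le R\sqrt\lambda$ that are not $R$-tents, and let $\varphi(\gamma)=e^{\lambda\gamma^*-t\lambda^3/12}\ind_E(\gamma)$. An $R$-tent with maximum in this range stays strictly above $m=4tL/5$, so $\varphi(\gamma\vee m)=\varphi(\gamma)$. Lemmas \ref{lem:TV}(ii), \ref{lem:K}(i) and \ref{lem:nu} give
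\[
\E\varphi(f)\le\int_Ee^{\lambda\gamma^*}\nu_\lambda(\dd\gamma)+e^{-t\lambda^3/5}\sup\varphi\le CR\lambda^{5/2}e^{-cR^2}+e^{-t\lambda^3/30+R\lambda^{3/2}},
\]
which is negligible.
\end{proof}

\subsection{Proof of Lemma \ref{lem:mass}}
By \eqref{eq:airy}, $\PP(A_w)=\PP(\HH(0,1)>L+b)$, where $b=r+x^2$ in the step case and $b=r$ in the flat case. Since $b=O(\sqrt\lambda)$,
\[
\tfrac43(L+b)^{3/2}=\tfrac43L^{3/2}+\lambda b+b^2/\lambda+o(1).
\]
So \eqref{eq:TW} gives $\Q_w[1]\sim e^{-r^2/\lambda-\lambda x^2}$ in the step case and $\Q_w[1]\sim e^{-r^2/\lambda}$ in the flat case. The lemma follows because $r^2/\lambda=(w_1+w_2)^2/4$ and $\lambda x^2=(w_1-w_2)^2/4$. \qed

\subsection{Proof of Lemma \ref{lem:shape}}\label{sec:shape}
We work with general $w$, as the next subsection needs this. Put
\[
s=1-\tau,\qquad h=\HH(\cdot,\tau),\qquad g=\cL(\cdot,\tau;x,1)-r.
\]
By \eqref{eq:markov}, $A_w=\{\max_\R(h+g)>L\}$. On $[-1,1]$, the processes $h$ and $g+r$ are independent profiles of ages $\tau$ and $s$. Let $G_h$ be the set of $\gamma\in C[-1,1]$ for which some $y$ satisfies
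\begin{equation}\label{eq:G}
\begin{gathered}
|y|\le R/\sqrt\lambda,\qquad|h(y)-\tau L|\le2R\sqrt\lambda,\qquad L<h(y)+\gamma(y)\le L+1,\\
h\text{ and }\gamma\text{ are both $5R$-tents at }y.
\end{gathered}
\end{equation}
The set $G_h$ does not depend on $w$, and $\{g\in G_h\}\subset A_w$. We claim that
\begin{equation}\label{eq:match}
\Q_w(g\notin G_h)\text{ is negligible.}
\end{equation}

Let $M=e^{\lambda(h^*+g^*+r-L)}/\PP(A_0)$. We have $\lambda L=\lambda^3/4$, and $\PP(A_0)\ge\lambda^{-C}e^{-\lambda^3/6}$ by \eqref{eq:TW}. So Lemma \ref{lem:regular} and independence show that
\begin{equation}\label{eq:M}
\E M\le\lambda^C,\qquad\E[M;\,h\text{ or }g+r\text{ is not regular}]\text{ is negligible.}
\end{equation}

We first locate the maximum. Let $J_k=x+\lambda^{-1/2}[k,k+1]$ for $k\in\Z$. On $J_0$ both $y^2$ and $(y-x)^2$ are $O(1/\lambda)$, while on $J_k$ we have $(y-x)^2\ge(k^2/2-1)/\lambda$. By the stationarity in \eqref{eq:airy}, $\max_{J_k}h$ is stochastically dominated by $h^*+C/\lambda$, and $\max_{J_k}g$ by $g^*+(C-k^2/2)/\lambda$. Markov's inequality gives $\Q_w(\max_{J_k}(h+g)>L)\le Ce^{-k^2/2}\,\E M$. Summing over $k$,
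\begin{equation}\label{eq:far}
\Q_w\big(h(y)+g(y)>L\text{ for some $y$ with }|y-x|\ge a\big)\le\lambda^Ce^{-\lambda a^2/4},\qquad a\ge0.
\end{equation}

Take $a=R/(2\sqrt\lambda)$. Outside a set of negligible $\Q_w$-measure, there is then a point $|y|\le R/\sqrt\lambda$ with $h(y)+g(y)>L$, and so $h^*+g^*>L$. By \eqref{eq:M} and Markov's inequality, outside a further negligible set, both profiles are regular and $h^*+g^*\le L+1$. The last inequality forces $h(y)\ge h^*-1$ and $g(y)\ge g^*-1$. If $\gamma$ is an $R$-tent at $y'$ and $\gamma(y)\ge\gamma^*-1$, then $\lambda|y-y'|\le R+1$, and so $\gamma$ is a $(4R+2)$-tent at $y$. Thus \eqref{eq:G} holds with $\gamma=g$, which proves \eqref{eq:match}.

Whenever \eqref{eq:G} holds, we have
\begin{equation}\label{eq:ends}
|h(\pm1)+\lambda-(h(y)\pm\lambda y)|\le5R,\qquad|\gamma(\pm1)+\lambda-(\gamma(y)\pm\lambda y)|\le5R.
\end{equation}
In particular $U_\tau$ has not been reset to $0$. For $|z|\le1$, the value $h(z)$ is within $5R$ of
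\[
h(y)-\lambda|z-y|=\min\{h(y)-\lambda y+\lambda z,\ h(y)+\lambda y-\lambda z\}.
\]
By \eqref{eq:ends}, this is within $5R$ of $\tau L+\min\{\sqrt\lambda\,U_{\tau,1}+\lambda z,\ \sqrt\lambda\,U_{\tau,2}-\lambda z\}$. Taking $w=0$ and $z=\rx/\sqrt\lambda$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:shift}}
We keep the notation of Section \ref{sec:shape}. Given $\cF_\tau$, apply Lemma \ref{lem:TV}(ii) to the profile $g+r$ and the indicator of $G_h+r$. Every path in $G_h+r$ takes values $sL+O(\lambda)$, so the truncation at $4sL/5$ has no effect. Since $W$ is invariant under vertical shifts,
\begin{equation}\label{eq:condG}
\PP(g\in G_h\mid\cF_\tau)=\int_{G_h}K(\gamma(1)+r,\gamma(-1)+r)\,W(\dd\gamma)+O(e^{-s\lambda^3/5})\ind_{\{G_h\ne\emptyset\}},
\end{equation}
where $K$ is the step kernel with parameters $s$ and $x$. By Lemma \ref{lem:TV}(i),
\[
\PP(G_h\ne\emptyset)\le\PP(h^*\ge\tau L-2R\sqrt\lambda)\le e^{-\tau\lambda^3/6+o(\lambda^3)}.
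\]
After multiplication by $Fe^{\lambda r}/\PP(A_0)$, the error in \eqref{eq:condG} therefore has $L^1$ norm at most $e^{-s\lambda^3/30+o(\lambda^3)}$.

For $\gamma\in G_h$, \eqref{eq:G} and \eqref{eq:ends} give $\gamma(\mp1)+h(\pm1)+2\lambda=L+O(R)$. In view of \eqref{eq:xr}, Lemma \ref{lem:K}(ii) applies to $u=\gamma(-1)+r$ and $v=\gamma(1)+r$ with
\[
\xi=w_2-U_{\tau,2}+O(R/\sqrt\lambda),\qquad\eta=w_1-U_{\tau,1}+O(R/\sqrt\lambda).
\]
Hence $\xi^2+\eta^2=|w-U_\tau|^2+o(1)$, uniformly in $h$ and $\gamma$. Also $\rho_\lambda(u,v)=e^{-\lambda r}\rho_\lambda(\gamma(-1),\gamma(1))$. Combining this with \eqref{eq:match} and \eqref{eq:condG}, we arrive at
\begin{equation}\label{eq:key}
\Q_w[F]=(1+o(1))\,\E\Big[F\,\Theta\,e^{-|w-U_\tau|^2/(2s)}\Big]+o(1),\qquad\Theta:=\frac{e^{s\lambda^3/12}\,\nu_\lambda(G_h)}{2\pi s\lambda^2\,\PP(A_0)}.
\end{equation}
The factor $\Theta$ does not depend on $w$, so we need not evaluate it. Apply \eqref{eq:key} to the pairs $(w,Fe^{\theta\cdot U_\tau})$ and $(w+s\theta,F)$. The lemma follows from the identity
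\[
\theta\cdot U_\tau-\frac{|w-U_\tau|^2}{2s}=\theta\cdot w+\frac{s|\theta|^2}2-\frac{|w+s\theta-U_\tau|^2}{2s}.
\]
\qed

\section{Proof for the case with exact conditioning}\label{sec:exact}
Any finitely many values of the field \eqref{eq:field} are $\cF_\tau$-measurable for some $\tau<1$. So Theorem \ref{thm:main} follows from Section \ref{sec:tail}, Remark \ref{rem:cond} and the next lemma.

\begin{Lem}\label{lem:exact}
Let $S=\HH(0,1)$. For each $\tau\in(0,1)$,
\[
\lim_{L\to\infty}\ \sup_{E\in\cF_\tau}\ \limsup_{\epsilon\downarrow0}\Big|\PP\big(E\,\big|\,|S-L|<\epsilon\big)-\PP(E\mid S>L)\Big|=0.
\]
\end{Lem}
\begin{proof}
Take $w=0$ in Section \ref{sec:shape}, so that $S=\max_\R(h+g)$ and $g$ does not depend on $L$. We shall raise $g$ near the maximizer. For $k\in\Z$, let $V_k$ be the event that the maximum is attained in $[k-\frac12,k+\frac12]$. Let $\chi_k$ equal $1$ on this interval, vanish off $[k-1,k+1]$, and interpolate linearly. Then $\frac14\int(\chi_k')^2=1$. Put
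\[
D_k:=\frac12\int\chi_k'\,\dd g=g(k-\tfrac12)-g(k-1)+g(k+\tfrac12)-g(k+1),\qquad D:=\sum_kD_k^+\ind_{V_k}.
\]

For $\delta\ge0$, adding $\delta\chi_k$ to $g$ preserves the constraint $g>g_2$. The Gibbs property on $[k-1,k+1]$ and the Cameron--Martin formula therefore give
\[
\E\Psi(g)\ge\E\big[\Psi(g+\delta\chi_k)\,e^{-\delta D_k-\delta^2}\big]
\]
for every measurable $\Psi\ge0$. By independence, $\Psi$ may also depend on $\cF_\tau$. On $V_k$, adding $\delta\chi_k$ preserves $V_k$, raises $S$ by exactly $\delta$, and raises $D_k$ by $2\delta$. Hence, for $E\in\cF_\tau$,
\[
\E\big[D_k^+;E\cap V_k,\ |S-L-\delta|<\epsilon\big]\ge\E\big[(D_k+2\delta)^+e^{-\delta D_k-\delta^2};E\cap V_k,\ |S-L|<\epsilon\big].
\]
Integrate over $\delta>0$ and sum over $k$. Since $\int_0^\infty(b+2\delta)e^{-\delta b-\delta^2}\dd\delta=1$ for every real $b$, we get
\begin{equation}\label{eq:density}
\PP(E,\ |S-L|<\epsilon)\le2\epsilon\,\E[D;E,\ S>L-\epsilon].
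\end{equation}

Next we bound $D$. If $g\in G_h$, then $g$ is a $5R$-tent at a point of $[-\frac12,\frac12]$, so $D_0\le\lambda+20R$. With $V_0'=\{g\notin G_h\}$ and $V_k'=V_k$ for $k\ne0$, we thus always have
\[
D\le\lambda+20R+\sum_kD_k^+\ind_{V_k'}.
\]
By \eqref{eq:match}, $\Q_0(V_0')$ is negligible. By \eqref{eq:far}, $\Q_0(V_k')\le\lambda^Ce^{-\lambda k^2/16}$ for $k\ne0$. The parabola in \eqref{eq:airy} contributes the same constant to every $D_k$, so the $D_k$ share one law, and $\E e^{D_k}<\infty$ by H\"older's inequality. Using $D_k^+\le b+e^{D_k-b}$ with $b=\lambda^3+|k|$, we find
\[
\sum_k\Q_0\big[D_k^+\ind_{V_k'}\big]\le\sum_k\Big((\lambda^3+|k|)\,\Q_0(V_k')+\frac{Ce^{-\lambda^3-|k|}}{\PP(A_0)}\Big)=o(1).
\]
Therefore, uniformly in $E$,
\begin{equation}\label{eq:D}
\E[D;E,\ S>L]\le\lambda\,\PP(A_0)\big(\Q_0(E)+o(1)\big).
\end{equation}

Applied at level $L-1$, this bound shows that $\E[D;S>L-1]<\infty$. So we may divide \eqref{eq:density} by $\PP(|S-L|<\epsilon)\sim2\epsilon p(L)$ and let $\epsilon\downarrow0$, using dominated convergence. By \eqref{eq:D} and \eqref{eq:TW},
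\[
\limsup_{\epsilon\downarrow0}\PP\big(E\,\big|\,|S-L|<\epsilon\big)\le\frac{\E[D;E,\ S>L]}{p(L)}\le\Q_0(E)+o(1),
\]
uniformly in $E\in\cF_\tau$. The same inequality for the complement of $E$ gives the matching lower bound. This proves the lemma, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} J.~Baik, R.~Buckingham and J.~DiFranco, \emph{Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function}, Comm. Math. Phys. \textbf{280} (2008), 463--497.

\bibitem{BCT} J.~Baik, D.~Cordaro and T.~Tripathi, \emph{Conditional exponential directed last passage percolation under a one-point upper large deviation event}, arXiv:2508.04954.

\bibitem{BL} J.~Baik and Z.~Liu, \emph{Pinched-up periodic KPZ fixed point}, preprint, 2024.

\bibitem{BR} B.~M.~Brown and S.~I.~Resnick, \emph{Extreme values of independent stochastic processes}, J. Appl. Probab. \textbf{14} (1977), 732--739.

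\bibitem{CP} L.~Chen and F.~Pu, \emph{Gumbel fluctuations of the maximum of the Airy$_1$ process}, arXiv:2611.23658.

\bibitem{CH} I.~Corwin and A.~Hammond, \emph{Brownian Gibbs property for Airy line ensembles}, Invent. Math. \textbf{195} (2014), 441--508.

\bibitem{D} D.~Dauvergne, \emph{Wiener densities for the Airy line ensemble}, Proc. Lond. Math. Soc. \textbf{129} (2024), e12638.

\bibitem{DOV} D.~Dauvergne, J.~Ortmann and B.~Vir\'ag, \emph{The directed landscape}, Acta Math. \textbf{229} (2022), 201--285.

\bibitem{GH} S.~Ganguly and M.~Hegde, \emph{Sharp upper tail behavior of line ensembles via the tangent method}, arXiv:2208.08922.

\bibitem{GHZ} S.~Ganguly, M.~Hegde and L.~Zhang, \emph{Brownian bridge limit of path measures in the upper tail of KPZ models}, arXiv:2311.12009.

\bibitem{LLY} Y.~Liu, Z.~Liu and H.~Ying, \emph{Edge behavior of the KPZ fixed point under upper-tail conditioning}, arXiv:2611.22770.

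\bibitem{Liu} Z.~Liu, \emph{Multipoint distribution of TASEP}, Ann. Probab. \textbf{50} (2022), 1255--1321.

\bibitem{LW} Z.~Liu and Y.~Wang, \emph{A conditional scaling limit of the KPZ fixed point with height tending to infinity at one location}, Electron. J. Probab. \textbf{29} (2024); arXiv:2208.12215.

\bibitem{LZ} Z.~Liu and R.~Zhang, \emph{An upper tail field of the KPZ fixed point}, arXiv:2501.00932.

\bibitem{MQR} K.~Matetski, J.~Quastel and D.~Remenik, \emph{The KPZ fixed point}, Acta Math. \textbf{227} (2021), 115--203.

\bibitem{NQR} M.~Nica, J.~Quastel and D.~Remenik, \emph{One-sided reflected Brownian motions and the KPZ fixed point}, Forum Math. Sigma \textbf{8} (2020), e63.

\bibitem{PS} M.~Pr\"ahofer and H.~Spohn, \emph{Scale invariance of the PNG droplet and the Airy process}, J. Stat. Phys. \textbf{108} (2002), 1071--1106.

\bibitem{QR} J.~Quastel and D.~Remenik, \emph{Local behavior and hitting probabilities of the Airy$_1$ process}, Probab. Theory Related Fields \textbf{157} (2013), 605--634.

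\end{thebibliography}

\end{document}
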